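\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\Coll}{\operatorname{Coll}}\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\eps}{\varepsilon}\newcommand{\rf}{\mathsf r}

\begin{document}
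\title{Optimal Conditions for the Improbability of Collisions in $n$-Body Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the collision orbits of an $n$-body system in $\bR^d$, $d\ge2$, form a null set in every energy surface as soon as each pair force is $o(r^{-3})$, up to a central repulsion of any strength. No virial inequality and no bound on second derivatives is needed, and $o$ cannot be replaced by $O$. If only the size of the potentials is restricted, the answer depends on $n$. For $n\ge3$, local $L^p$ integrability of their negative parts forces collisions to be improbable if and only if $p\ge(d(n-1)-1)/2$. In particular, four bodies can collide with positive probability under pair potentials that are smaller than Newton's near zero.
\end{abstract}

\section{Introduction}

The model case for this article is the gravitational $n$-body problem
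\[
m_i\ddot q_i=-\sum_{j\ne i}m_im_j\frac{q_i-q_j}{\|q_i-q_j\|^3}\qquad(i=1,\dots,n).
\]
Some of its solutions cease to exist after a finite time. If all positions converge as that time is approached, one speaks of a \emph{collision}. We ask for which pair interactions the initial conditions of collisions form a null set.

{\sc Saari} \cite{Sa1,Sa2} proved this for gravitation, and for attracting forces $r^{-\alpha-1}$ with $\alpha+1<17/7$. {\sc Fleischer} and {\sc Knauf} \cite{FK2} reached all $\alpha<2$ and every single energy surface, using the Poincar\'e surface method of \cite{FK1}. Their \emph{admissible} potentials need not be homogeneous, but they obey a power bound on second derivatives and a condition of virial type. The latter makes the time integral of kinetic energy finite, and their proof depends on this.

Recently {\sc Duignan} and {\sc Quaschner} \cite{DQ} obtained collision asymptotics for homogeneous potentials with bounded external forces, and a simpler proof of improbability in the attracting case. {\sc Quaschner} \cite{Qu} treats collisions that occur together with certain non-collision singularities, again for homogeneous potentials. To our knowledge, the class of \cite{FK2} has not been enlarged.

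Theorem \ref{thm:force} below replaces admissibility by a single bound on the force, at the optimal order. One might hope for more, namely that a bound $o(r^{-2})$ on the \emph{potentials} suffices. Theorem \ref{thm:size} disproves this and determines the optimal $L^p$ condition.

The first theorem rests on a regularity property: collision orbits have modulus of continuity $o(\sqrt\tau)$. We derive it from the convex function of {\sc Graf} \cite{Gr}, whose partition of configuration space is also used in \cite{FK2}. Repulsion is controlled by a vector field of the kind introduced by {\sc Lavine} \cite{La}.

For the counterexample we first show that a random motion reaches total collision. This is an energy argument in the spirit of the Dirichlet principle for non-reversible processes \cite{GL}. Randomness is then removed by the method of {\sc Gallavotti} \cite{Ga} for the Lorentz gas. Walls are imitated by small potentials, through a mechanism known in accelerator physics as volume reflection \cite{TV}.

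Section \ref{sec:statement} states the results. Sections \ref{sec:holder} and \ref{sec:volume} prove improbability. Sections \ref{sec:horn} to \ref{sec:smooth} construct the counterexample. Section \ref{sec:addenda} treats three bodies in the plane, and motion on the line.

\medskip\noindent
{\bf General Notation:} $c$ and $C$ denote positive constants that may differ from one occurrence to the next, and $f\asymp g$ means $cg\le f\le Cg$. On $\bR^d$ we write $z\cdot z'$ and $\|z\|$ for the Euclidean product and norm.

\section{Statement of the Main Results}\label{sec:statement}

Let $n\ge2$, $d\ge2$ and $m_1,\dots,m_n>0$. We equip $M:=(\bR^d)^n$ with the inner product $\langle q,q'\rangle:=\sum_im_i\,q_i\cdot q_i'$ and its norm $|q|$, and abbreviate $q_{ij}:=q_i-q_j$. The collision set $\Delta$ consists of those $q$ for which some $q_{ij}$, $i\ne j$, vanishes. On phase space $(M\setminus\Delta)\times M$ the energy is
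\[
H(q,v):=\tfrac12|v|^2+V(q),\qquad V(q):=\sum_{i<j}V_{i,j}(q_{ij}),\qquad V_{i,j}\in C^2(\bR^d\setminus\{0\},\bR).
\]
Let $\phi_t(x)=(q(t),\dot q(t))$ be the flow and $T(x)\in(0,\infty]$ the escape time. The energy surface $\Sigma_E$ is $H^{-1}(E)$ with its rest points removed. It carries the invariant Liouville measure $\sigma_E=\delta(H-E)\,dq\,dv$. We study
\[
\Coll_E:=\Big\{x\in\Sigma_E\ \Big|\ T(x)<\infty,\ \lim_{t\nearrow T(x)}q(t)\text{ exists in }M\Big\}.
\]

\begin{Definition}
The potential $V$ is {\bf subcritical} if there are functions $\lambda_{i,j}\ge0$ with
\[
-\nabla V_{i,j}(z)=\lambda_{i,j}(z)\,z+o(\|z\|^{-3})\qquad(z\to0,\ i<j).
\]
\end{Definition}

We may take $\lambda_{i,j}$ continuous, by choosing the value that minimizes the remainder.

\begin{Example}[Subcritical Potentials]\quad
\begin{enumerate}
\item The admissible potentials of \cite{FK2} satisfy $D^2V_{i,j}(z)=O(\|z\|^{-\alpha-2})$ with $\alpha\in(0,2)$. This alone makes them subcritical.
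\item One may take $V_{i,j}(z)=Z_{i,j}(z/\|z\|)\,\|z\|^{-\alpha_{i,j}}$, with different exponents $\alpha_{i,j}<2$ and $C^2$ coefficients of arbitrary, even changing, sign.
\item For central potentials the condition is one-sided:
\[
\limsup_{r\searrow0}r^3V_{i,j}'(r)\le0 .
\]
So some pairs may have Lennard-Jones interactions, while others attract like $-r^{-2}/\log\log(1/r)$ near zero.\hfill$\Diamond$
\end{enumerate}
\end{Example}

\begin{Theorem}\label{thm:force}
If $V$ is subcritical, then $\sigma_E(\Coll_E)=0$ for all $n\ge2$, $d\ge2$ and $E\in\bR$.
\end{Theorem}

The order is optimal. Take $V_{1,2}(z)=-c\|z\|^{-2}$ with any $c>0$, and no other interaction. The second time derivative of $\|q_{12}\|^2$ is a positive multiple of the conserved internal energy of the pair. A collision occurs whenever that energy is negative, so $\sigma_E(\Coll_E)>0$ for all $E$.

The second result assumes no bound on the forces. We write $W_-:=\max(-W,0)$.

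\begin{Theorem}\label{thm:size}
Let $n\ge3$, $d\ge2$ and $p_*:=(d(n-1)-1)/2$. The masses are arbitrary.
\begin{enumerate}
\item If all $(V_{i,j})_-$ belong to $L^{p_*}_{\rm loc}(\bR^d)$, then $\sigma_E(\Coll_E)=0$ for all $E\in\bR$.
\item For every $\alpha>d/p_*$ there are $V_{i,j}\in C^\infty(\bR^d\setminus\{0\})$ of bounded support, with
\[
V_{1,2}(z)\ge-\|z\|^{-\alpha}\quad\text{and}\quad V_{i,j}\ge0\ \text{ for all other pairs},
\]
such that $\sigma_E(\Coll_E)>0$ for all $E\ge0$. If $(n,d)\neq(3,2)$, one can also achieve $V_{i,j}\le\eps$ for all pairs, with any prescribed $\eps>0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}[Sharpness]
For $p<p_*$, a choice of $\alpha\in(d/p_*,d/p)$ shows that Part 1 fails with $L^p$. For $n\ge4$ we have $d/p_*\le4/5$, so even the Kepler bound $V_{i,j}(z)=O(\|z\|^{-1})$ does not make collisions improbable.

We do not decide the pointwise bound with $\alpha=d/p_*$, nor whether the potentials can be bounded above for $(n,d)=(3,2)$. Non-collision singularities are not addressed.\hfill$\Diamond$
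\end{Remark}

\section{H\"older Continuity of Collision Orbits}\label{sec:holder}

\paragraph{Cluster Coordinates}\quad\\
For a partition $\cC$ of $\{1,\dots,n\}$, let $\Pi^E_\cC$ be the orthogonal projection onto the configurations that are constant on each cluster. Let $\Pi^I_\cC:=1-\Pi^E_\cC$, with range $\Delta^I_\cC$. We write $\cD\preccurlyeq\cC$ if $\cD$ is finer than $\cC$. Then $\Pi^E_\cC=\Pi^E_\cC\Pi^E_\cD=\Pi^E_\cD\Pi^E_\cC$.

For a pair $a=\{i,j\}$ let $\pi_a$ be the orthogonal projection onto $N_a:=\{q\mid q_{ij}=0\}^\perp$. Thus
\[
\langle q',\pi_aq\rangle=\frac{m_im_j}{m_i+m_j}\,q'_{ij}\cdot q_{ij}.
\]
Let $\Sep(\cC)$ be the set of pairs whose members lie in different clusters, so that $\Delta^I_\cC=\sum_{a\notin\Sep(\cC)}N_a$. We put
\[
r_\cC(q):=\min\{|\pi_aq|\mid a\in\Sep(\cC)\}\qquad(\min\emptyset:=\infty).
\]

The limit configuration of a collision orbit lies in $\Delta$, since otherwise the solution could be continued. Its groups of coinciding particles form the \emph{limit partition} $\cC^*$. The forces between these clusters are bounded on $[0,T)$, so $\Pi^E_{\cC^*}\dot q$ has a limit $v^*$.

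For the rest of this section $V$ is subcritical. Along a collision orbit, $\ddot q=\sum_aF_a$ with
\begin{equation}\label{eq:F}
F_a(t)=\lambda_a(t)\,\pi_aq(t)+f_a(t),\qquad\lambda_a\ge0,\quad f_a\in N_a,
\end{equation}
and for every $\eps>0$ there is a constant $B_\eps$ with
\begin{equation}\label{eq:f}
|f_a(t)|\le\eps|\pi_aq(t)|^{-3}+B_\eps.
\end{equation}
We extend $q$ continuously to $\bR$, with velocity $\dot q(0)$ for $t<0$ and $v^*$ for $t>T$, and set $\lambda_a=0$, $f_a=0$ outside $[0,T)$. Then for every $\cC$, in the sense of distributions and with locally bounded terms,
\begin{equation}\label{eq:gen}
\frac{d^2}{dt^2}\Pi^E_\cC q=\sum_{a\in\Sep(\cC)}\Pi^E_\cC F_a\qquad\text{on }\{t\mid r_\cC(q(t))>0\}.
\end{equation}
This holds at $t=T$ too, because $r_\cC(q(T))>0$ implies $\cC^*\preccurlyeq\cC$. We call a continuous curve with \eqref{eq:F} and \eqref{eq:gen} a \emph{generalized solution}. This notion is invariant under shifts of time and under scalings of space and time.

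\paragraph{Separated Clusters}\quad\\
Let $g$ be continuous on $[-2\Lambda,2\Lambda]$, with $|g-g(0)|\le b$ and $\ddot g\ge-h$ for an integrable $h\ge0$. Comparison with the difference quotients over $[t-\Lambda,t]$ and $[t,t+\Lambda]$ bounds its one-sided derivatives:
\begin{equation}\label{eq:convex}
|\dot g(t)|\le\frac{2b}\Lambda+\int_{-2\Lambda}^{2\Lambda}h\qquad(|t|\le\Lambda).
\end{equation}

\begin{Lemma}[External Velocities]\label{lem:ext}
There are $c_0,C>0$, depending only on the masses, with the following property. Let $q$ be a generalized solution with $|q(t)-q(0)|\le b$ and $|f_a(t)|\le\eps$ for $|t|\le2\Lambda$, $a\in\Sep(\cC)$. If $b+|\Pi^I_\cC q(0)|<c_0\,r_\cC(q(0))$, then
\[
\sup_{|t|\le\Lambda}|\Pi^E_\cC\dot q(t)|+\sum_{a\in\Sep(\cC)}\int_{-\Lambda}^\Lambda|F_a|\,dt\le C\Big(\frac b\Lambda+\eps\Lambda\Big).
\]
\end{Lemma}
\noindent{\bf Proof:}
Put $y:=\Pi^E_\cC q(0)$ and define $e\in M$ by $e_i:=\sum_l\operatorname{sgn}(y_i-y_l)$, where $\operatorname{sgn}z:=z/\|z\|$ and $\operatorname{sgn}0:=0$. Then $|e|\le C$ and $\Pi^E_\cC e=e$. Since $\operatorname{sgn}$ is a monotone map, every index $l$ contributes a nonnegative term to $e_{ij}\cdot y_{ij}$. The indices $i$ and $j$ contribute $\|y_{ij}\|$ each. So $\langle e,\pi_ay\rangle\ge c|\pi_ay|$.

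We have $|q(t)-y|\le c_0r_\cC(q(0))$. For small $c_0$ it follows that $\langle e,\pi_aq(t)\rangle\ge c|\pi_aq(t)|>0$ for $a\in\Sep(\cC)$. Hence $g:=\langle e,q\rangle$ satisfies
\[
\ddot g\ge c\sum_{a\in\Sep(\cC)}|F_a|-C\eps.
\]
Now \eqref{eq:convex} bounds $\dot g(\pm\Lambda)$, and thereby the integrals. These in turn bound the variation of $\Pi^E_\cC\dot q$ on $[-\Lambda,\Lambda]$, whose mean has norm at most $b/\Lambda$.\hfill$\Box$

\paragraph{The Graf Function}\quad\\
Given $\cC$ and $\eta>0$, we define on $\Delta^I_\cC$
\[
G(y):=\max_{\cD\preccurlyeq\cC}G_\cD(y),\qquad G_\cD(y):=|\Pi^E_\cD y|^2+\eta^2\delta^{|\cD|}.
\]

\begin{Lemma}\label{lem:graf}
For a small fixed $\delta\in(0,1)$ there is $c_1>0$ such that $G_\cD(y)=G(y)$ implies $|\pi_ay|\ge c_1\eta$ for all $a\in\Sep(\cD)\setminus\Sep(\cC)$. Moreover, $y\mapsto G(y)-|y|^2$ has Lipschitz constant $2\eta$.
\end{Lemma}
\noindent{\bf Proof:}
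Let $\cD$ attain the maximum. Comparison with the finest partition gives $|\Pi^I_\cD y|^2\le\eta^2\delta^{|\cD|}$. The gradient of $G_\cD(y)-|y|^2$ is $-2\Pi^I_\cD y$, so the Lipschitz bound follows.

Let $\cD'$ arise from $\cD$ by merging the two clusters that meet $a$. Comparison with $\cD'$ gives $|\Pi^I_{\cD'}y|^2\ge\eta^2\delta^{|\cD|}(1/\delta-1)$. On the other hand $|\Pi^I_{\cD'}y|\le C(|\Pi^I_\cD y|+|\pi_ay|)$, because $\Delta^I_{\cD'}=\Delta^I_\cD+N_a$. For small $\delta$ this proves the claim.\hfill$\Box$

\begin{Proposition}[Modulus of Continuity]\label{prop:holder}
Every extended collision orbit satisfies
\[
\omega(\tau):=\sup_{|t-t'|\le\tau}|q(t)-q(t')|=o(\sqrt\tau)\qquad(\tau\searrow0).
\]
\end{Proposition}
\noindent{\bf Proof:}\\
$\bullet$ As $q$ is uniformly continuous, $\omega$ is continuous with $\omega(0)=0$. Suppose that $\omega(s_k)\ge c\sqrt{s_k}$ for a sequence $s_k\searrow0$. Let $\tau_k$ maximize $\omega(\tau)\tau^{-3/4}$ on $[s_k,1]$. The maximum is at least $cs_k^{-1/4}$. So $\tau_k\to0$, and $r_k:=\omega(\tau_k)\ge c\sqrt{\tau_k}$ tends to zero.

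For suitable $t_k$ the generalized solutions $q^k(t):=q(t_k+\tau_kt)/r_k$ satisfy
\begin{equation}\label{eq:blow}
|q^k(1)-q^k(0)|\ge\tfrac12,\qquad|q^k(t)-q^k(0)|\le\max(1,|t|^{3/4})\quad(|t|\le1/\tau_k).
\end{equation}
By \eqref{eq:f} and $\tau_k^2\le Cr_k^4$, their remainders obey $|f^k_a|\le\eps_k(1+|\pi_aq^k|^{-3})$ with $\eps_k\to0$.

\noindent$\bullet$ Along a subsequence, each $|\pi_aq^k(0)|$ is bounded or tends to infinity. The bounded pairs define a partition $\cC$. With $y^k:=\Pi^I_\cC q^k$, the points $y^k(0)$ and $y^k(1)$ are bounded, and $r_\cC(q^k(0))\to\infty$. For each fixed $\Lambda\ge1$, Lemma \ref{lem:ext} gives, as $k\to\infty$,
\begin{equation}\label{eq:small}
\sup_{|t|\le2\Lambda}|\Pi^E_\cC\dot q^k|+\sum_{a\in\Sep(\cC)}\int_{-2\Lambda}^{2\Lambda}|F^k_a|\,dt\le C\Lambda^{-1/4}+o(1).
\end{equation}
Since $\Lambda$ is arbitrary, $\Pi^E_\cC(q^k(1)-q^k(0))\to0$.

\noindent$\bullet$ Fix $\eta>0$. For $z\in\Delta^I_\cC$ with $|z|\le c_1\eta/2$ put $g(t):=G(y^k(t)+z)^{1/2}$. We claim that on $[-2\Lambda,2\Lambda]$, for large $k$,
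\[
\ddot g\ge-h\qquad\text{with}\quad h:=C_\eta\,\eps_k+\sum_{a\in\Sep(\cC)}|F^k_a|.
\]
Near a given time, $g$ is the maximum of those $G_\cD(y^k+z)^{1/2}$ that attain it at that time. For such $\cD$, Lemma \ref{lem:graf} gives $|\pi_aq^k|\ge c_1\eta/4$ nearby, for all $a\in\Sep(\cD)\setminus\Sep(\cC)$. By \eqref{eq:gen} the acceleration of $\Pi^E_\cD y^k=\Pi^I_\cC\Pi^E_\cD q^k$ then has norm at most $h$. Now $G_\cD^{1/2}$ is a smooth convex function of $\Pi^E_\cD y$ with Lipschitz constant one. So the inequality holds for each of these functions, and hence for their maximum.

\noindent$\bullet$ By \eqref{eq:convex}, \eqref{eq:blow} and \eqref{eq:small}, $|g(1)-g(0)|\le C\Lambda^{-1/4}+o(1)$ for every $\Lambda$. Therefore
\[
G(y^k(1)+z)-G(y^k(0)+z)\longrightarrow0,
\]
uniformly in $z$. We subtract the same relation for $z=0$ and use the Lipschitz bound of Lemma \ref{lem:graf}. This yields
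\[
2\langle y^k(1)-y^k(0),z\rangle\le4\eta|z|+o(1).
\]
So $\limsup_k|y^k(1)-y^k(0)|\le2\eta$. For $\eta<1/4$ this contradicts \eqref{eq:blow}.\hfill$\Box$

\begin{Corollary}[Cluster Velocities]\label{cor:vel}
Along a collision orbit, $r_\cC(q)\,|\Pi^E_\cC\dot q|$ is bounded on $[0,T)$ for every $\cC\precneqq\cC^*$.
\end{Corollary}
\noindent{\bf Proof:}
Suppose that it diverges along $t_k\to T$. Then $r_k:=r_\cC(q(t_k))\to0$. We may assume that every $|\pi_aq(t_k)|/r_k$ converges in $[0,\infty]$. The pairs with limit zero define a partition $\cD\preccurlyeq\cC$ with $r_\cD(q(t_k))\ge cr_k$ and $|\Pi^I_\cD q(t_k)|=o(r_k)$.

We apply Lemma \ref{lem:ext} to $\cD$, around $t_k$, with $\Lambda=r_k^2$. Proposition \ref{prop:holder} permits $b=o(r_k)$, and \eqref{eq:f} permits $\eps=o(r_k^{-3})$. Hence $|\Pi^E_\cC\dot q(t_k)|\le|\Pi^E_\cD\dot q(t_k)|=o(1/r_k)$, a contradiction.\hfill$\Box$

\section{Volume of the Collision Region}\label{sec:volume}

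Fix $E$, an integer $b\ge1$, and a partition $\cC$ with $l:=n-|\cC|\ge1$. Define
\begin{align*}
\cB(R)&:=\{(q,v)\in\Sigma_E\mid|\Pi^I_\cC q|\le R,\ |\Pi^E_\cC q|\le b,\ |\Pi^E_\cC v|\le b,\ r_\cC(q)\ge1/b\},\\
\cG(R)&:=\{(q,v)\in\cB(R)\mid r_\cD(q)\,|\Pi^E_\cD v|\le b\ \text{ for all }\cD\precneqq\cC\}.
\end{align*}
As in \cite{FK2}, we integrate by merging the nearest clusters one after another.

\begin{Proposition}\label{prop:vol}
$\sigma_E(\cG(R))\le CR^2$ for $R<1/b$, with $C$ independent of $R$.
\end{Proposition}
\noindent{\bf Proof:}
Given $q$, start with the finest partition $\cD_0$. Choose $a_i\in\Sep(\cD_{i-1})$ with $r_i:=|\pi_{a_i}q|=r_{\cD_{i-1}}(q)$, and merge the two clusters meeting $a_i$ to obtain $\cD_i$. As $R<1/b$, we arrive at $\cD_l=\cC$, and $r_1\le\dots\le r_l\le R$. There are finitely many sequences $(a_i)$, so we may fix one.

The $\pi_{a_i}q$ are linear coordinates on $\Delta^I_\cC$. The velocities $u_i:=(\Pi^E_{\cD_{i-1}}-\Pi^E_{\cD_i})v$ lie in mutually orthogonal $d$-dimensional spaces with sum $\Delta^I_\cC$, and $|u_i|\le b/r_i$. We use $u_1$ to resolve the energy constraint. Since $d\ge2$,
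\[
\int_{|u_1|\le b/r_1}\delta(\tfrac12|u_1|^2-K)\,du_1\le Cr_1^{2-d}
\]
uniformly in $K$. Every other $u_i$ contributes $Cr_i^{-d}$, and the external variables contribute a constant. What remains is
\[
C\int_{0<r_1\le\dots\le r_l\le R}r_1^2\,\prod_{i=1}^l\frac{dr_i}{r_i}=C\,2^{-l}R^2.\tag*{$\Box$}
\]

Invariance of $\sigma_E$ implies, for measurable $g\ge0$,
\begin{equation}\label{eq:occ}
\int_{\{T\le b\}}\int_0^{T(x)}g(\phi_tx)\,dt\,d\sigma_E(x)\le b\int_{\Sigma_E}g\,d\sigma_E.
\end{equation}

\noindent{\bf Proof of Theorem \ref{thm:force}:}\\
Let $A$ consist of the $x\in\Coll_E$ with $T(x)\le b$ and limit partition $\cC$ whose forward orbit lies in $\cG(\infty)$. By Corollary \ref{cor:vel}, countably many such sets cover $\Coll_E$.

Let $t_R(x)$ be the time that the orbit spends in $\cG(R)$. For $x\in A$ we have $|\Pi^I_\cC q(t)|\le\omega(T-t)$. So $t_R(x)/R^2\to\infty$ as $R\searrow0$, by Proposition \ref{prop:holder}. But $\int_At_R/R^2\,d\sigma_E$ is bounded, by \eqref{eq:occ} and Proposition \ref{prop:vol}. Fatou's lemma gives $\sigma_E(A)=0$.\hfill$\Box$

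\medskip\noindent{\bf Proof of Theorem \ref{thm:size}, Part 1:}\\
Define $A$ as before, with $\cB$ in place of $\cG$. These sets cover $\Coll_E$ for any potential. For $x\in A$ and small $R$, the curve $\Pi^I_\cC q$ travels a distance of at least $R$ while the orbit is in $\cB(R)$. By \eqref{eq:occ} and Fatou's lemma, it suffices to show that the following is $o(R)$:
\[
\int_{\cB(R)}|\Pi^I_\cC v|\,d\sigma_E\le C\int_{y\in\Delta^I_\cC,\,|y|\le R}\Big(1+\sum_{\{i,j\}\notin\Sep(\cC)}(V_{i,j})_-(y_{ij})\Big)^{(dl-1)/2}dy.
\]
For $l\ge2$ the right side is $O(R^{dl-d})$, because $(dl-1)/2\le p_*$. For $l=1$, H\"older's inequality gives $O(R^{d-d(d-1)/(2p_*)})$, and this exponent is at least $d^2/(2d-1)>1$.\hfill$\Box$

\section{A Horn in Configuration Space}\label{sec:horn}

We turn to Part 2 of Theorem \ref{thm:size}, and assume $(n,d)\ne(3,2)$ until Section \ref{sec:addenda}. Particles 1 and 2 will form a tight binary that supplies kinetic energy. Walls will allow it to shrink only if the whole system shrinks.

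We work in $X:=\{q\in M\mid\sum_im_iq_i=0\}$, of dimension $D:=d(n-1)$. We write $\xi:=q_{12}$ and $s:=\xi\cdot e_1$, where $e_1$ is the first basis vector of $\bR^d$. Choose $\beta$ and then $\gamma\in(0,1)$ with
\[
\frac{2d}{D-1}<\beta<\min\Big(\alpha,\frac{2d}{D-2}\Big),\qquad\frac{\beta(D-1)}2>d+\gamma(D-d-1).
\]
The scales of the binary, of the system, of speed and of time are
\[
\rho_k:=4^{-k},\qquad R_k:=4^{-\gamma k},\qquad w_k:=\rho_k^{-\beta/2},\qquad\tau_k:=R_k/w_k,
\]
where $R_k$ is also used for real $k$. The flux through the horn at $|q|=R_k$ will be of order
\begin{equation}\label{eq:J}
J_k:=\rho_k^d\,R_k^{D-d-1}\,w_k^{D-1},
\end{equation}
which grows exponentially in $k$.

\paragraph{Cones}\quad\\
Fix a unit vector $y\in X$ with $y_1=y_2$, such that $y_2,\dots,y_n$ are distinct, no three of them are collinear, and no $y_{1j}$ with $j\ge3$ is parallel to $e_1$. Choose two different pairs $(j_0,\nu_0)$ and $(j_1,\nu_1)$ with
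\[
j_k\ge3,\qquad\nu_k\in\bR^d,\qquad\nu_k\cdot y_{1j_k}=0,\qquad\nu_k\cdot e_1=1.
\]
This is possible since $n\ge4$ or $d\ge3$. We extend them with period two in $k$ and set
\[
\ell^1_k(q):=q_{1j_k}\cdot\nu_k,\qquad\ell^2_k(q):=q_{2j_k}\cdot\nu_k,\qquad z_{ij}(q):=\frac{q_{ij}\cdot y_{ij}}{\|y_{ij}\|^2}\quad(\{i,j\}\ne\{1,2\}).
\]
Then $\ell^1_k-\ell^2_k=\xi\cdot\nu_k$. The components of $\xi$, together with $\ell^2_k$ and $\ell^2_{k+1}$, are linearly independent and vanish at $y$.

Let $K_{12}$ be a narrow open convex polyhedral cone about $e_1$. For the other pairs let $K_{ij}$ be such a cone about $y_{ij}$. Put $\cK:=\{q\in X\mid q_{ij}\in K_{ij}\text{ for all }i<j\}$.

As the apertures tend to zero, $\cK$ shrinks to the ray through $y$. Indeed, for a limiting unit vector $q$, the vector $\xi=q_{13}-q_{23}$ is parallel to both $e_1$ and $y_{13}$, so it vanishes. Moreover $q_{ij}=t_{ij}y_{ij}$ with $t_{ij}\ge0$, and these factors agree on each nondegenerate triangle. So $q=y$. We can thus fix the cones so that on $\cK$
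\begin{equation}\label{eq:narrow}
4^{-\gamma/10}<\frac{z_{ij}(q)}{|q|}<4^{\gamma/10},\qquad\Big|\frac{\xi\cdot\nu_k}s-1\Big|<\frac1{10},\qquad s=\|\xi\|_\infty.
\end{equation}

\paragraph{Combs}\quad\\
For a large $k_0$, the \emph{horn} $\Omega$ consists of those $q\in\cK$ with $z_{13}<R_{k_0}$ that satisfy, for all integers $k\ge k_0$,
\begin{equation}\label{eq:comb}
\begin{aligned}
R_{k+2/3}\le z_{1j_k}\le R_{k-2/3}\ &\Longrightarrow\ \ell^1_k/\rho_k\in(3,10)+12\bZ,\\
R_{k+2/3}\le z_{2j_k}\le R_{k-2/3}\ &\Longrightarrow\ \ell^2_k/\rho_k\in(0,1)+12\bZ.
\end{aligned}
\end{equation}
We call \eqref{eq:comb} the $k$-th \emph{comb}. If $R_{k+1/2}\le|q|\le R_{k-1/2}$, both premises hold by \eqref{eq:narrow}, and so $\xi\cdot\nu_k>2\rho_k$. Hence for some $c_2>0$
\begin{equation}\label{eq:horn}
\|q_{ij}\|\ge2c_2|q|^{1/\gamma}\qquad(q\in\Omega,\ i<j).
\end{equation}

Each defining condition involves a single pair. So $\Omega=\{q\mid q_{ij}\in\Omega_{ij}\text{ for all }i<j\}$ with bounded sets $\Omega_{ij}\subseteq\bR^d$. We cut each $\partial\Omega_{ij}\setminus\{0\}$ into compact flat pieces, called \emph{mirrors}, which accumulate only at $0$.

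\paragraph{Rays and Random Flights}\quad\\
The only potential for now is the step function
\[
U(\xi):=-w_l^2\qquad(\rho_{l+1}\le\|\xi\|_\infty<\rho_l,\ l\ge l_0),
\]
extended by zero. We take $l_0\ge1$ so large that $w_{l+1}^2\le(\sqrt d\rho_l)^{-\alpha}$ for $l\ge l_0-1$. Then $U\ge-\|\xi\|^{-\alpha}$, and this survives smoothing the steps in thin layers. We take $k_0$ so large that $|q|<1/2$ and $s<\rho_{l_0}$ on $\Omega$.

For $E\in(-1,0)$ the energy surface $\Sigma:=\{(q,v)\in\Omega\times X\mid\frac12|v|^2+U=E\}$ has Liouville measure $d\mu=|v|^{D-2}dq\,d\hat v$, with $\hat v:=v/|v|$. It is finite, since $\beta(D-2)/2<d$.

A \emph{ray} moves with constant velocity in $X$ and is reflected at mirrors. At a step it keeps its energy and tangential velocity. It is transmitted if this is possible, and reflected otherwise. Rays preserve $\mu$.

Almost every ray is \emph{regular}: it meets one face at a time, in its interior, transversally, and not at the critical angle. Outside any neighborhood of $q=0$ the total flux through the faces is finite. So almost every ray meets only finitely many of them in bounded time there.

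The \emph{random flight} follows rays, and in addition jumps from $v$ to $\rf_{j,\nu}v$ at the rate
\begin{equation}\label{eq:rate}
\|q_{j3}\|^{-1}\,|v_{j3}\cdot\nu|\,d\nu\qquad(j\ne3,\ \nu\in S^{d-1}).
\end{equation}
Here $\rf_{j,\nu}$ is the orthogonal reflection of $X$ in the hyperplane $\{v\mid v_{j3}\cdot\nu=0\}$.

\section{Reaching the Tip of the Horn}\label{sec:tip}

\begin{Lemma}[Mixing of Directions]\label{lem:mix}
Let $g$ be a measurable function from the unit sphere of $X$ to $[0,1]$, with mean $\bar g$. Then
\[
\int|g-\bar g|\,dv\le C\Big(\sum_{j\ne3}\iint|v_{j3}\cdot\nu|\,\big(g(\rf_{j,\nu}v)-g(v)\big)^2\,d\nu\,dv\Big)^{1/3}.
\]
\end{Lemma}
\noindent{\bf Proof:}\\
$\bullet$ The function $\psi(Q):=\|g\circ Q-g\|_{L^1}$ is subadditive on the orthogonal group. Since $|v_{j3}\cdot\nu|^{-1/2}$ is integrable, H\"older's inequality bounds $I:=\sum_j\int\psi(\rf_{j,\nu})\,d\nu$ by the right side of the claim.

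Given a unit vector $\nu^*$, we have $\rf_{j,\nu^*}=\rf_{j,\nu}\rf_{j,\nu'}\rf_{j,\nu}$ with $\nu':=\nu^*-2(\nu^*\cdot\nu)\nu$. For uniformly distributed $\nu$, the law of $\nu'$ is absolutely continuous, and up to a rotation it does not depend on $\nu^*$. By Markov's inequality, some $\nu$ makes both $\psi(\rf_{j,\nu})$ and $\psi(\rf_{j,\nu'})$ at most $CI$. Thus $\psi\le CI$ on all our reflections.

It remains to write every element of $SO(X)$ as a word of bounded length in them. Averaging over $SO(X)$ then proves the lemma.

\noindent$\bullet$ Let $\mathfrak g\subseteq\mathfrak{so}(X)=\Lambda^2X$ be spanned by the conjugates of the $\Lambda^2N_{\{j,3\}}$ under such words. Write $N_{\{j,3\}}=\zeta_j\otimes\bR^d$ with unit vectors $\zeta_j$. These spaces span $X$, and no two $\zeta_j$ are orthogonal.

For orthonormal $e,e'\in\bR^d$, conjugate $(\zeta_j\otimes e)\wedge(\zeta_j\otimes e')$ by $\rf_{i,e}$. This shows that $A\wedge B\in\mathfrak g$ for $A:=\zeta_i\otimes e$ and $B:=\zeta_j\otimes e'$. Conjugation by the reflection with unit normal $B'\in N_{\{j,3\}}$ changes $A\wedge B$ by
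\[
-2\langle B',A\rangle\,B'\wedge B-2\langle B',B\rangle\,A\wedge B'.
\]
So $A\wedge N_{\{j,3\}}\subseteq\mathfrak g$, and $\mathfrak g=\mathfrak{so}(X)$.

Choose a basis of $\mathfrak g$ among the conjugates. Its one-parameter groups consist of words of bounded length, and their product covers a neighborhood of the identity. A finite power of that neighborhood is the compact connected group $SO(X)$.\hfill$\Box$

\begin{Proposition}\label{prop:tip}
For every $E\in(-1,0)$, the random flight started from $\mu$ converges to $q=0$ in finite time with positive probability.
\end{Proposition}
\noindent{\bf Proof:}
All constants are independent of the large integers $k\le m$ below.

\smallskip\noindent{\bf 1. Channels.}
Let $X_k:=\{q\in X\mid\xi=0,\ \ell^2_k=0\}$. This subspace contains $y$. For $i\in\bZ$ let
\[
P_{k,i}:=\{q\in X_k^\perp\mid\xi\in K_{12},\ \ell^1_k/\rho_k-12i\in(3,10),\ \ell^2_k/\rho_k-12i\in(0,1)\},
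\]
where the complement is taken in $X$. We call $P_{k,i}\times X_k$ the \emph{channel} $(k,i)$. Up to translation and scaling by $\rho_k$, $P_{k,i}$ is one of two fixed convex polytopes. On it $1.8<s/\rho_k<11.2$, so it contains exactly one step of $U$.

Let $Y_k\subseteq X_k$ be a cube with center $R_ky$ and side $\rho_k\lfloor\theta R_k/\rho_k\rfloor$, and let $I_k:=\{i\in\bZ\mid|i|\le\theta'R_k/\rho_k\}$. We fix $\theta$ small, then $\theta'$ much smaller, and consider $k\ge k_1$ with $k_1$ large. For $i\in I_k$ the set $P_{k,i}\times Y_k$ then lies in $\Omega$, and the only mirrors it touches are the sides of its channel.

Let $B_k$ be the part of $\Sigma$ over $\bigcup_{i\in I_k}P_{k,i}\times Y_k$. Let $\Sigma^k\supseteq B_k$ be the part of $\Sigma$ where $R_{k+3/2}<|q|<R_{k-1/2}$ and $s<16\rho_k$. On $\Sigma^k$ we have $|v|\asymp w_k$ and $\|q_{j3}\|\asymp R_k$, and
\[
\mu(B_k)\asymp\mu(\Sigma^k)\asymp J_k\tau_k.
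\]

\smallskip\noindent{\bf 2. An energy estimate.}
Close the horn by a mirror at $z_{13}=R_{m+2}$. In $L^2(\mu)$ of the truncated horn, the rays have a skew-adjoint generator $\cA$, and the jumps have a bounded symmetric generator $\cS$. With $\chi:=\tau_m^{-1}1_{B_m}$ let $u:=(1+\chi-\cA-\cS)^{-1}\chi$, so that
\begin{equation}\label{eq:u}
u-\cA u-\cS u=\chi(1-u).
\end{equation}
Let $x_t$ be the random flight and $T_m$ the first time at which $|q|\le R_{m-1}$. The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
0\le u(x)=\mathbb E_x\int_0^\infty\chi(x_t)\,e^{-t-\int_0^t\chi(x_{t'})dt'}dt\le\mathbb E_x\,e^{-T_m}.
\end{equation}
We will bound $\eps:=\int u\,d\mu$ from below, and may assume $\eps\le1$. Testing \eqref{eq:u} against $1$ and against $u$ yields
\begin{equation}\label{eq:energy}
\int\chi(1-u)\,d\mu=\eps,\qquad\frac12\int\Gamma\,d\mu=-\int u\,\cS u\,d\mu\le\eps.
\end{equation}
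Here $\Gamma(x)$ is the integral of the squared jump of $u$ against the rates \eqref{eq:rate}.

Put $\delta_k:=(\eps/J_k)^{1/3}$, and let $\bar u(q)$ be the mean of $u$ over directions. On $\Sigma^k$ we have $|\cS u|^2\le C\Gamma/\tau_k$. So \eqref{eq:u}, \eqref{eq:energy}, Lemma \ref{lem:mix} and H\"older's inequality give
\begin{align*}
\int_{\Sigma^k}|\cA u|\,d\mu&\le2\eps+C(\eps J_k)^{1/2}\le C\delta_kJ_k,\\
\int_{\Sigma^k}|u-\bar u|\,d\mu&\le C(\tau_k\eps)^{1/3}(J_k\tau_k)^{2/3}=C\delta_kJ_k\tau_k.
\end{align*}
Integrating $\cA u$ along rays $q(\cdot)$, we obtain
\begin{equation}\label{eq:transport}
\int_Z|\bar u(q(t))-\bar u(q(0))|\,d\mu\le C\delta_kJ_k\tau_k\qquad(|t|\le C\tau_k)
\end{equation}
for every set $Z$ whose rays stay in $\Sigma^k$ between the times $0$ and $t$.

\smallskip\noindent{\bf 3. Short rays.}
Tile $Y_k$ by cubes $Q$ of side $\rho_k$. The step cuts each \emph{cell} $P_{k,i}\times Q$, $i\in I_k$, into convex pieces. Average \eqref{eq:transport} over $t\in[0,C\rho_k/w_k]$. Given $q(0)$, polar coordinates show that $q(t)$ has density at least $c\rho_k^{-D}$ on the piece containing $q(0)$. So in $L^1(B_k)$, $\bar u$ differs from its means over the pieces by at most $C\delta_kJ_k\tau_k$.

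For two adjacent pieces of a cell, take the rays that start in the slower piece near the middle of the common face and head almost perpendicularly towards it. They are transmitted, and at a suitable time $t\asymp\rho_k/w_k$ they lie in the other piece. They carry a fixed fraction of the measure of the cell. Using \eqref{eq:transport} again, we find constants $c_{i,Q}$, one for each cell, with
\begin{equation}\label{eq:cell}
\int_{B_k}|\bar u-c_{i,Q}|\,d\mu\le C\delta_kJ_k\tau_k.
\end{equation}

\smallskip\noindent{\bf 4. Long rays.}
The $X_k$-component of the velocity is constant along a ray in $P_{k,i}\times Y_k$. Take $t=C\tau_k$, so large that $t|v|/2$ exceeds the diameter of $Y_k$. Given $q(0)$, the $X_k$-component of $q(t)$ then has density at least $c/\operatorname{vol}(Y_k)$ on $Y_k$. By convexity these rays stay in $P_{k,i}\times Y_k$.

By \eqref{eq:transport} and \eqref{eq:cell}, the average of $|c_{i,Q}-c_{i,Q'}|$ over $i$, $Q$ and $Q'$ is therefore at most $C\delta_k$. Let $u_{k,i}$ be the $\mu$-mean of $u$ over $P_{k,i}\times Y_k$. We conclude that
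\begin{equation}\label{eq:channel}
\int_{B_k}|\bar u-u_{k,i}|\,d\mu\le C\delta_kJ_k\tau_k.
\end{equation}

\smallskip\noindent{\bf 5. From one comb to the next.}
Let $k<m$, $i\in I_k$ and $i'\in I_{k+1}$. Let $Z_{i,i'}$ consist of the $(q,v)\in\Sigma$ such that $q$ lies in both channels $(k,i)$ and $(k+1,i')$, and
\[
|q-R_{k+1/2}\,y|\le C\theta'R_k,\qquad|\hat v+y|<\theta'.
\]
The two channels admit all $\xi$ near $\frac94\rho_ke_1$, and $\xi,\ell^2_k,\ell^2_{k+1}$ are independent coordinates. So for suitable $C$, independent of $\theta'$, these disjoint sets satisfy $\mu(Z_{i,i'})\asymp J_k\tau_k/(|I_k||I_{k+1}|)$. In the intersection of the channels $1.8<s/\rho_k<2.8$. This keeps $s$ at distance $0.8\rho_k$ from all steps, and the speed there is a constant $w\asymp w_k$.

Follow a ray from $Z_{i,i'}$ forward. The sides of the channels are parallel to $y$, so $|\hat v+y|<\theta'$ until a step is met. During that time all $z_{jj'}$ decrease at a rate close to $w$. The ray therefore leaves comb $k$ without touching its end faces. Since $z_{1j_k}-z_{2j_k}=O(\rho_k)$, it is at a distance of at least $c\rho_k/\theta'$ beyond that comb before it can meet a step.

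From then on its velocity component in $X_{k+1}$ is constant and within $\theta'w$ of $-wy$. Its position component in $X_{k+1}^\perp$ stays in $P_{k+1,i'}$, which has diameter $O(\rho_k)$. So it does not return to comb $k$, and
\[
q(t)=(R_{k+1/2}-wt)\,y+O(\theta'R_k).
\]
In particular it meets no other mirror. At time $(R_{k+1/2}-R_{k+1})/w$ it lies in $P_{k+1,i'}\times Y_{k+1}$. In the same way, at time $-(R_k-R_{k+1/2})/w$ it lies in $P_{k,i}\times Y_k$. In between it stays in $\Sigma^k$.

By \eqref{eq:transport} and \eqref{eq:channel}, the average of $|u_{k,i}-u_{k+1,i'}|$ over $i,i'$ is at most $C\delta_k$. Hence the means $u_k$ of $u$ over $B_k$ satisfy $|u_{k+1}-u_k|\le C\delta_k$.

\smallskip\noindent{\bf 6. Conclusion.}
We have $u_{k_1}\le C\eps$, and $1-u_m\le C\eps$ by \eqref{eq:energy}. So
\[
1\le C\eps+C\eps^{1/3}\sum_kJ_k^{-1/3}.
\]
The sum converges, and thus $\eps\ge c$ for all $m$. By \eqref{eq:FK} and finiteness of $\mu$, the limit $\lim_mT_m$ is finite with positive probability. By \eqref{eq:horn} the speed is bounded on each shell $r\le|q|\le2r$, which can thus be crossed only finitely often in finite time. So $q\to0$.\hfill$\Box$

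\section{From Random Flights to Smooth Potentials}\label{sec:smooth}

We will replace the jumps by small mirrors, and then all mirrors by potentials. Each replacement needs a lemma.

\begin{Lemma}[No Returns]\label{lem:return}
Consider a random flight with an absolutely continuous initial law, possibly with further flat mirrors and with some jumps switched off. Almost surely, the value of $q_{j3}$ at a jump is not taken at any other time.
\end{Lemma}
\noindent{\bf Proof:}
A jump is a reflection in a hyperplane $\{q\mid q_{j3}\cdot\nu=h\}$, and $|v_{j3}\cdot\nu|\,dt=|dh|$. So for each finite order of events, the joint law of the initial point and the parameters $(\nu,h)$ is absolutely continuous. For fixed hyperplanes, the motion preserves phase space volume. By Fubini's theorem and reversibility, it suffices to fix $q(0)$, the energy and a finite sequence of hyperplanes, and to exclude a return of $q_{j3}$ for almost all initial directions.

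Let $(\delta q,\delta v)$ be the variation caused by a change of that direction. Then $\langle v,\delta v\rangle=0$. On straight segments $\langle\delta q,\delta v\rangle$ has derivative $|\delta v|^2$. At a hyperplane it is continuous: adding a multiple of $v$ turns $\delta q$ into the variation of the point of impact, which is tangential, while the jump of $\delta v$ is normal. So $\langle\delta q,\delta v\rangle>0$ for $t>0$, and $\delta q$ is not a multiple of $v$.

Hence $(\hat v(0),t)\mapsto q(t)$, with the last segment prolonged, is a local diffeomorphism. The returns form a submanifold of dimension $D-d\le D-2$. Its projection to the sphere of directions is null.\hfill$\Box$

\begin{Lemma}[Shallow Mirrors]\label{lem:mirror}
Let $\cF$ be a compact subset of a hyperplane in $\bR^d$, and let $B,\eps,\delta>0$. There are a slab of thickness at most $\delta$ about the hyperplane and a smooth $W:\bR^d\to[0,\eps]$, supported in the slab and within distance $\delta$ of $\cF$, with the following property.

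Consider solutions of $\ddot z=-\nabla W(z)+f(t)$, $\|f\|\le B$, that enter the slab over $\cF$ with speed at most $B$. Except for a set of entrance data of measure at most $\delta$, independent of $f$, they leave on the same side within time $\delta$, with a velocity within $\delta$ of the specularly reflected one.
\end{Lemma}
\noindent{\bf Proof:}
It suffices to construct a layer that reflects from one side, and to put two such layers back to back. Until the final cutoff, $W$ depends only on one horizontal coordinate and on the vertical, normal one. So the unperturbed problem is planar. After discarding a small set of data, the planar speed $w$ lies in a compact subset of $(0,\infty)$ and the initial inclination $\vartheta_0$ in a compact subset of $(-\vartheta_1,0)$, with $\vartheta_1<\pi/2$. By symmetry we consider motion to the right.

\noindent$\bullet$ Take $L>4/\cos\vartheta_1$. Place unit circles at the points $(3l+\omega,Lk+\omega_l)$, $k,l\in\bZ$, where $\omega\in[0,3]$ and the $\omega_l\in[0,L]$ are independent and uniform. For small $h>0$, keep those whose center has height between $-Ch^{-3}$ and $-2$. Let the upper half of each circle be a barrier of zero width and height $h^2/2\le\eps$. It reflects a particle of normal speed less than $h$ and is transparent otherwise.

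While the inclination satisfies $|\vartheta|<\vartheta_1$, the particle crosses each column of circles once and meets at most one of its circles. It is affected only if it grazes the upper half from outside, at an angle $\psi$ with $w\sin\psi<h$. Then $\vartheta$ increases by $2\psi$.

Given the past, the impact parameter $\cos\psi$ has density $1/(L\cos\vartheta)$, except in boundedly many columns at entrance and exit. So the increment of $\vartheta$ in a column has conditional mean
\[
\frac1{L\cos\vartheta}\int_0^{\arcsin(h/w)}2\psi\sin\psi\,d\psi=\frac{2h^3(1+o(1))}{3Lw^3\cos\vartheta}
\]
and second moment $O(h^4)$. The path length per column is $(3+o(1))/\cos\vartheta$.

By Doob's inequality, the fluctuation of $\vartheta$ over $O(h^{-3})$ columns tends to zero in probability as $h\searrow0$. Scaled by $h^3$, the path and its direction thus converge to those of a circular arc of curvature $2/(9Lw^3)$. For large $C$ this arc fits into the layer, and it returns to height zero with inclination $-\vartheta_0$.

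\noindent$\bullet$ Fix a small $h$. Replace the barriers by thin smooth ridges of the same height, with a single maximum in the radial direction and cut off near the ends. As their width tends to zero, the outgoing data converge for almost every path. Fix a small width, and finally pass from $W$ to $W(\cdot/\eta)$. In the unscaled variables the perturbing force is then at most $\eta B$, and its effect vanishes as $\eta\searrow0$.

The probability of failure does not depend on the entrance position. By dominated convergence, the expected measure of the failing data can be made arbitrarily small. We choose a realization for which this measure is small, and cut it off smoothly away from $\cF$.\hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{thm:size}, Part 2, for $(n,d)\ne(3,2)$:}\\
By \eqref{eq:horn}, the open set
\[
\cU:=\{q\in X\mid|q|<1,\ \|q_{ij}\|>c_2|q|^{1/\gamma}\text{ for all }i<j\}
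\]
contains $\overline\Omega\setminus\{0\}$. Call a regular path \emph{good} if it has energy in $(-1,0)$, stays in $\cU$, and converges to $0$ at a time at most $t_0$. By Proposition \ref{prop:tip} there are $t_0$ and a bounded set $Z\subseteq\Omega\times X$ with
\[
p:=\int_Z\mathbb P_x(\text{good})\,dx>0.
\]

\noindent{\bf 1. Passing to a limit.}
We modify the system in two infinite sequences of moves. Each move changes one pair interaction on a compact subset of $\bR^d\setminus\{0\}$, and within a sequence these sets tend to $0$. We will show that each move can be made to decrease $p$ by an arbitrarily small amount. So $p$ can be kept above a positive constant.

This bound passes to the limit of a sequence. Indeed, on $\cU\cap\{|q|\ge r\}$ the limit system agrees with all but finitely many of its predecessors. So the bound holds for its paths that reach $|q|\le r$ within $\cU$ by time $t_0$. Now let $r\searrow0$. Speeds are bounded on $\cU\cap\{|q|\ge r\}$, so these paths converge to $0$ as before.

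\smallskip\noindent{\bf 2. Removing the jumps.}
Take $j\ne3$ and a dyadic spherical shell $Q\subseteq\bR^d$ meeting $\Omega_{j3}$, and put $\varphi(z):=1_Q(z)/\|z\|$. Switch off the jumps $\rf_{j,\nu}$ for $q_{j3}\in Q$. Instead, insert a Poisson collection of mirrors for this pair. They are flat discs of radius $\eta$, with center $z$ and normal $\nu$. Their intensity is $\varphi(z)\,dz\,d\nu$ divided by the area of a disc. Let $\varphi_\eta(z,\nu)$ be the mean of $\varphi$ over such a disc.

Stop the old and the new motion when $|q|=r$ or $t=t_0$. Consider an old path whose jumps of the removed kind occur at points $z_i\in Q$, with normals $\nu_i$. The new motion follows this path, given the same remaining jumps, if
\begin{itemize}
\item a disc with normal $\nu_i$ passes through each $z_i$,
\item none of these discs is met at another time, and
\item no further disc is met.
\end{itemize}
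In terms of normal and time of impact, the discs along the path have intensity $\varphi_\eta(q_{j3},\nu)\,|v_{j3}\cdot\nu|\,d\nu\,dt$. The integral of this expression bounds the mean number of discs meeting the path.

By the Mecke formula \cite[Chapter 4]{LP}, the expected sum over tuples of distinct Poisson points equals the integral against the product intensity, the remaining points again being Poisson. So the new law, averaged over the discs, dominates $\cL_\eta$ times the old law. Here
\[
\cL_\eta:=\prod_i\frac{\varphi_\eta(z_i,\nu_i)}{\varphi(z_i)}\ \exp\Big(-\iint\big(\varphi_\eta(q_{j3},\nu)-\varphi(q_{j3})\big)\,|v_{j3}\cdot\nu|\,d\nu\,dt\Big)
\]
if each disc of radius $2\eta$ with center $z_i$ and normal $\nu_i$ is met only once, and $\cL_\eta:=0$ otherwise.

Near $Q$, a good path consists of finitely many straight segments. So $\cL_\eta$ is independent of $r$ for small $r$. By Lemma \ref{lem:return}, it tends to $1$ almost surely as $\eta\searrow0$. By Fatou's lemma, the lower limit of the averaged new value of $p$ is at least the old value. We fix a small $\eta$ and a finite realization of the discs that does at least as well as the average.

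After treating all $j$ and all shells, we have a deterministic system of mirrors and steps with $p>0$.

\smallskip\noindent{\bf 3. Smoothing.}
Enumerate the mirrors and the steps. A step potential is a multiple of the indicator function of a box. We replace that function by a product of smooth cutoffs, strictly monotone in layers of width $\delta$. For small $\delta$ this reproduces every regular refraction or reflection up to a small error.

We replace the $l$-th mirror by a potential from Lemma \ref{lem:mirror}, multiplied by the reduced mass of the pair, of height at most $2^{-l}\eps$. Here $B$ bounds the speeds, and the accelerations due to earlier moves, near that mirror in $\cU$.

Let $\phi_t$ and $\phi^\delta_t$ be the flows before and after one move. Both preserve volume. The flux through the exceptional entrance data is $O(\delta)$, so only a set of initial points of volume $O(\delta)$ meets them before time $t_0$. A good path has finitely many impacts on each compact part of its interval of existence, all regular. So on the good initial points with lifetime greater than $t$, we have $\phi^\delta_t\to\phi_t$ in measure as $\delta\searrow0$. In the same sense the positions converge uniformly on $[0,t]$.

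Fix a compact neighborhood of the modified faces in $\bR^d\setminus\{0\}$. Let $A_t$ be the set of points whose old path avoids this neighborhood and is good with lifetime at most $t_0-t$. These paths are unchanged by the move. The good initial points are covered by the sets $\phi_t^{-1}(A_t)$ with rational $t$.

Approximate $1_{A_t}$ locally in $L^1$ by continuous functions. Since the flows preserve volume, the good $x\in Z$ with $\phi_tx\in A_t$ and $\phi^\delta_tx\notin A_t$ have measure tending to zero. So the move decreases $p$ by as little as we wish.

\smallskip\noindent{\bf 4. Conclusion.}
The resulting pair potentials are locally finite sums of smooth functions on $\bR^d\setminus\{0\}$. They have bounded support and satisfy the stated bounds. In $X\times X$, a set of positive Lebesgue measure with negative energies leads to total collision. For $E\ge0$, each of its points is raised to total energy $E$ by a sphere of center of mass velocities. Hence $\sigma_E(\Coll_E)>0$.\hfill$\Box$

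\section{Addenda}\label{sec:addenda}

\paragraph{Three Bodies in the Plane}\quad\\
We complete the proof of Theorem \ref{thm:size} for $(n,d)=(3,2)$. Here only $(j_0,\nu_0)$ is available. We take $k_0$ even, keep the combs with even $k$, and replace the others by an energy barrier. Let $\kappa>0$ be small compared with $\theta'$.
\begin{itemize}
\item For even $k\ge k_0$, raise $U$ to $-\kappa^2w_k^2$ on the \emph{gate} $4\rho_k\le\|\xi\|_\infty<5\rho_k$.
\item For odd $k>k_0$, add a \emph{plateau} of height $\kappa w_k^2$ for the pair $\{1,3\}$. It occupies a rectangle of size $O(R_k)$ that meets $K_{13}$ in $\{R_{k+2/3}\le z_{13}\le R_{k-2/3}\}$.
\end{itemize}

On plateau $k$, the gates of index at most $k+3$ have positive total potential and act as mirrors. Both edges of the plateau lie inside combs, where $s>\rho_{k+1}$. So the motion preserves the condition that $s\ge5\rho_{k+3}$ on plateau $k$. We restrict $\Omega$ to the energetically accessible points with this property. Then \eqref{eq:horn} still holds, and $\mu$ is finite.

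In the proof of Proposition \ref{prop:tip}, an odd $k$ now has a single channel, given by
\[
X_k:=\{\xi=0\},\qquad P_{k,0}:=\{q\in X_k^\perp\mid\xi\in K_{12},\ 5\rho_{k+1}<s<4\rho_{k-1}\},\qquad I_k:=\{0\}.
\]
Parts 1 to 4 of that proof apply as they stand, with cells of up to three convex pieces and constants depending on $\kappa$.

In Part 5, the intersection of the channels has $1.8<s/\rho_k<4$ for even $k$, and $5/4<s/\rho_k<2.8$ for odd $k$. One end of this range is a gate, which reflects our rays, and all other steps are at distance at least $0.8\rho_k$. In the time direction in which the comb ends, the argument is therefore unchanged. In the other direction the ray stays in its channel and descends from the plateau. This changes its velocity by $O(\kappa w_k)$, which is absorbed in the error $O(\theta'R_k)$.

So Proposition \ref{prop:tip} holds. Section \ref{sec:smooth} applies as well, with the gates and plateaus counted among the steps. Only the upper bound on $V_{1,3}$ is lost.\hfill$\Box$

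\paragraph{Collisions on the Line}\quad\\
The proof of Theorem \ref{thm:force} used $d\ge2$ only in Proposition \ref{prop:vol}. If $d=1$ and $l\ge2$, we resolve the energy constraint with the two variables $(u_1,u_2)$, which contributes at most $2\pi$. The remaining integral is
\[
\int_{0<r_1\le\dots\le r_l\le R}dr_1\,dr_2\prod_{i=3}^l\frac{dr_i}{r_i}=2^{1-l}R^2.
\]
This extends the one-dimensional result of \cite[Section 7]{FK2}:

\begin{Theorem}
Let $d=1$, $E\in\bR$, and let $V$ be subcritical. The collision orbits whose limit partition has at most $n-2$ clusters have Liouville measure zero.
\end{Theorem}

\end{document}
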